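\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{thm}{Theorem}
\newtheorem*{defn}{Definition}
\newtheorem*{lll}{Local lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title{Random sections and ellipsoid packings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Opshtein's theorem that a closed symplectic $4$-manifold is fully packed by at most $b_2$ ellipsoids. The polarization behind the packing is cut out by random sums of peak sections, and its transversality comes from the Lov\'asz local lemma.
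\end{abstract}

\section{Introduction.}

When the class of a symplectic form is rational, some multiple of it is dual to a symplectic hypersurface, by a theorem of Donaldson \cite{Do}. Biran's decomposition \cite{Bi} fills the manifold with a disc bundle over this hypersurface, and Opshtein found an ellipsoid of full volume inside the bundle \cite{Op1}. For irrational classes, he replaced the hypersurface by a weighted union of curves, called a \emph{singular polarization}, and obtained the following result \cite{Op2}. Our purpose is to prove it more simply.

\begin{thm}[Opshtein]\label{main}
Let $(M,\om)$ be a closed symplectic $4$-manifold. There are ellipsoids $\ce(A_1,a_1),\dots,\ce(A_N,a_N)$, with $N\leq\dim H^2(M,\R)$ and total volume $\vol M$, such that $\coprod_j\ce(A_j-\eps,a_j)$ embeds symplectically into $M$ for every small $\eps>0$.
\end{thm}

We also recover the sharper bound indicated in \cite{Op2}: for connected $M$, one can take $N\leq\dim V$ for any subspace $V\subset H^2(M,\Q)$ whose real span contains $[\om]$.

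The original proof has two halves. The curves come from the Donaldson--Auroux transversality theory \cite{Do,Au1,Au2}. It is run for several rational approximations of $\om$ at once, each with its own almost complex structure, and its constants must be shown to be uniform. The ellipsoids come from a Liouville form, which is built on a plumbing of disc bundles and extended to $M$ after a correction of its periods. The later accounts \cite{BHO,OS} rest on this work. Edtmair \cite{Ed} has since shown that a single ellipsoid suffices, by a much longer argument that uses Banyaga's theorems on Hamiltonian groups and earlier ellipsoid embedding results.

We keep Opshtein's outline and replace both halves. The link between them is now a single inequality, which bears on the equations of the curves. Fix an $\om$-compatible almost complex structure $J$. Split a complex-valued covector $\ell$ into its complex linear part $\ell'$ and its antilinear part $\ell''$, and put $Q(\ell):=|\ell'|^2-|\ell''|^2$.

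\begin{defn}
Sections $s_1,\dots,s_n$ of complex line bundles $L_1,\dots,L_n$ are \emph{positive} if, at every point $x\in M$,
$$
Q\Big(\sum_j c_j\nabla s_j(x)\Big)>0
$$
for all non-zero $c\in\C^n$ such that $c_j=0$ whenever $s_j(x)\neq0$.
\end{defn}

Here the fibres at $x$ are identified with $\C$. Neither this choice nor that of the connections matters. For holomorphic sections, positivity means that the divisors are smooth and have normal crossings.

\begin{thm}\label{exist}
On any closed symplectic $4$-manifold there are line bundles $L_1,\dots,L_n$ with positive sections, such that $[\om]=\sum a_jc_1(L_j)$ with $a_j\geq0$.
\end{thm}

\begin{thm}\label{pack}
Let $s_1,\dots,s_N$ be positive sections of $L_1,\dots,L_N$, whose zero sets $\Sigma_j$ are non-empty and connected. Assume that $[\om]=\sum a_jc_1(L_j)$ with $a_j>0$, and let $A_j$ be the area of $\Sigma_j$. Then $\sum\vol\ce(A_j,a_j)=\vol M$, and $\coprod_j\ce(A_j-\eps,a_j)$ embeds symplectically into $M$ for $0<\eps<\min A_j$.
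\end{thm}

Theorem \ref{exist} is proved from scratch, without quoting Donaldson's theorem. We truncate Gaussian peak sections at a large radius $R$ and add them up with independent random coefficients. On a given unit ball, positivity fails with probability exponentially small in $R$, and this failure interacts with only $O(R^4)$ others. The Lov\'asz local lemma then avoids all the failures at once. This replaces the quantitative Sard theorem, the iteration over a colouring and the induction over pairs of sections. Moreover, $\om$ and $J$ never vary. In theorem \ref{pack}, the Liouville form is given on the whole complement of the curves by a formula, so no plumbing, no model at the double points and no period correction are needed. Besides the local lemma, we use only textbook facts.

Several ingredients are borrowed. Peak sections are Donaldson's, and we treat them through the flat limit, as Mohsen does \cite{Mo}. Line bundles whose curvature approximates $k\om$ for an irrational class appear in work of Laeng and Popovici, see \cite{Po}. Random almost holomorphic sections were studied by Shiffman and Zelditch \cite{SZ}. The primitive $\im(\nabla s/s)$ and the potential $\log|s|$ are classical for ample divisors \cite{Bi,Se}, and Giroux used them for Donaldson's sections \cite{Gi}. The passage from a Liouville flow to ellipsoids is Opshtein's \cite{Op2}. We know of no earlier use of the local lemma in Donaldson's construction.

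Section \ref{model} describes the flow that sweeps out an ellipsoid. Section \ref{positive} attaches a Liouville form to positive sections, and section \ref{packsec} deduces theorem \ref{pack}. Theorems \ref{exist} and \ref{main} are proved in section \ref{existsec}. The last section is needed only for the sharper bound.

\paragraph{Notations.}
\begin{itemize}
\item[-] On $\C^2$ we write $z_m=x_m+iy_m$, $\rho_m=\pi|z_m|^2$ and $\theta_m=\frac1{2\pi}\arg z_m$, so that $\om_{\rm st}=\sum d\rho_m\wedge d\theta_m$. The ellipsoid $\ce(A,a)=\{\rho_1/A+\rho_2/a<1\}$ has volume $Aa/2$.
\item[-] As in \cite{Op2}, a Liouville form satisfies $d\lambda=-\om$. Its vector field is defined by $\iota_X\om=\lambda$, and the flow of $X$ multiplies $\om$ by $e^{-t}$.
\item[-] Line bundles are hermitian, with unitary connections. The curvature is written $-2\pi i\kappa$, so that $[\kappa]=c_1$. We put $\partial s=(\nabla s)'$ and $\dbar s=(\nabla s)''$.
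\item[-] Covectors carry the operator norm. In unitary coordinates, the covector $\ell=\sum(u_mdz_m+v_md\bar z_m)$ has $Q(\ell)=\sum(|u_m|^2-|v_m|^2)$. Hence
\begin{equation}\label{Q}
Q(\ell)\,\om^2=2\re\ell\wedge\im\ell\wedge\om,\qquad Q(\ell)=\re\ell(Y)\ \text{ if }\ \iota_Y\om=\im\ell .
\end{equation}
In particular, $Q$ does not depend on $J$.
\end{itemize}

\section{The standard model.}\label{model}

For $a>0$, consider on $\C^2\setminus\{z_2=0\}$ the Liouville form and vector field
$$
\lambda_a=-\rho_1d\theta_1+(a-\rho_2)d\theta_2,\qquad X_a=-\rho_1\frac{\partial}{\partial\rho_1}+(a-\rho_2)\frac{\partial}{\partial\rho_2}.
$$
The flow $\phi_a^t$ fixes the angles and multiplies both $\rho_1$ and $a-\rho_2$ by $e^{-t}$. It therefore preserves the inequality $\rho_1<A(1-\rho_2/a)$, which defines $\ce(A,a)$. Each orbit in $\ce(A,a)\setminus\{z_2=0\}$ leaves the disc $\{\rho_1<A,\ z_2=0\}$ at a finite time, exists for all later times, and has $\rho_2$ increasing from $0$ to $a$. So a \emph{collar} $\ce(A,a)\cap\{\rho_2<r\}$, with $r>0$, meets each orbit in an initial segment.

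\begin{prop}\label{extend}
Let $\Sigma\subset M$ be closed, and let $\lambda$ be a Liouville form on $M\setminus\Sigma$ whose flow $\Phi^t$ is defined for all $t\geq0$. Let $\psi_j:\cu_j\to M$ be symplectic embeddings of collars of ellipsoids $\ce(B_j,a_j)$, with disjoint images, such that $\psi_j^{-1}(\Sigma)=\cu_j\cap\{z_2=0\}$ and $\psi_j^*\lambda=\lambda_{a_j}$. Then the $\psi_j$ extend to a symplectic embedding of $\coprod\ce(B_j,a_j)$.
\end{prop}

\begin{proof}
For $y\in\cu_j\setminus\{z_2=0\}$ and $t\geq0$, set
$$
\Psi_j(\phi_{a_j}^t(y)):=\Phi^t(\psi_j(y)).
$$
Each orbit meets $\cu_j$ in a segment, on which $\psi_j$ conjugates the two flows. So $\Psi_j$ is well defined and extends $\psi_j$ to the whole ellipsoid. It is symplectic, being locally equal to $\psi_j$ or to $\Phi^t\circ\psi_j\circ\phi_{a_j}^{-t}$ for a fixed $t$.

The discs $\{z_2=0\}$ are sent injectively into $\Sigma$, and all other points into $M\setminus\Sigma$. Suppose that $\Phi^t(\psi_j(y))=\Phi^{t'}(\psi_l(y'))$ with $t\geq t'$. Then $\psi_j(y)$ lies on the backward orbit of $\psi_l(y')$. This orbit stays in $\psi_l(\cu_l)$ until it ends on $\Sigma$. Hence $j=l$ and $y'=\phi_{a_j}^{t-t'}(y)$, which proves injectivity.
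\end{proof}

\section{Positive sections and Liouville forms.}\label{positive}

In this section $s_1,\dots,s_n$ are positive, $\Sigma_j=s_j^{-1}(0)$ and $\Sigma=\bigcup\Sigma_j$.

\begin{lemma}\label{curves}
Each $\Sigma_j$ is a smooth symplectic curve, Poincar\'e dual to $c_1(L_j)$. These curves meet transversally and positively, and have no triple point.
\end{lemma}

\begin{proof}
By (\ref{Q}), $\re\nabla s_j\wedge\im\nabla s_j\wedge\om>0$ along $\Sigma_j$. So $s_j$ vanishes transversally, $\Sigma_j$ is symplectic, and its symplectic orientation is the one induced by $s_j$.

At any point, positivity makes the covectors $\partial s_j$ of the vanishing sections independent over $\C$, so there are at most two of them. Suppose that $s_j$ and $s_l$ both vanish, and let $v\neq0$ be a tangent vector. Some complex combination $\ell$ of $\nabla s_j$ and $\nabla s_l$ has $\ell'=\langle\cdot,v\rangle$. Then $|\ell''(v)|<|\ell'||v|=|\ell'(v)|$. Thus the map $(\partial s_j+t\dbar s_j,\partial s_l+t\dbar s_l)$ to $\C^2$ has no kernel for $0\leq t\leq1$. It is complex linear for $t=0$, so it is an orientation preserving isomorphism for $t=1$.
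\end{proof}

Assume now that $[\om]=\sum a_jc_1(L_j)$ with $a_j>0$, and define on $M\setminus\Sigma$
$$
\alpha:=\sum_j\frac{a_j}{2\pi}\frac{\nabla s_j}{s_j},\qquad h:=\sum_j\frac{a_j}{2\pi}\log|s_j|.
$$
We have $\re\alpha=dh$ and $d\im\alpha=-\sum a_j\kappa_j$. The latter form is smooth on $M$ and cohomologous to $-\om$. So there is a smooth one-form $\beta$ on $M$ such that
\begin{equation}\label{liou}
\lambda:=\im\alpha+\beta
\end{equation}
is a Liouville form on $M\setminus\Sigma$.

\begin{lemma}\label{complete}
For any such $\beta$, the flow of $\lambda$ is defined for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $X$ be the vector field of $\lambda$. Since $\beta$ is bounded, (\ref{Q}) gives $dh(X)\geq Q(\alpha)-C|\alpha|$. Fix $x_0\in\Sigma$, put $I=\{j:s_j(x_0)=0\}$, and trivialize the bundles near $x_0$. By positivity and continuity, there is $\eta>0$ such that $Q(\sum_Ic_j\nabla s_j(x))\geq\eta|c|^2$ for all $c\in\C^I$ and all $x$ near $x_0$. For $x\notin\Sigma$, take $c_j=a_j/(2\pi s_j(x))$. Then $\alpha=\sum_Ic_j\nabla s_j+O(1)$, so
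$$
dh(X)\geq\eta|c|^2-C'(|c|+1).
$$
As $|c|\to\infty$ when $x\to x_0$, we get $dh(X)>0$ near $\Sigma$. Now $h$ tends to $-\infty$ at $\Sigma$. For all large $T$, the set $\{h\geq-T\}$ is therefore compact in $M\setminus\Sigma$, and $X$ points inwards along its boundary. These sets exhaust $M\setminus\Sigma$.
\end{proof}

\section{Proof of theorem \ref{pack}.}\label{packsec}

The volume identity is Poincar\'e duality: $\sum a_jA_j=\int_M\om^2$. For the embedding, it is enough to arrange the hypotheses of proposition \ref{extend} with $B_j=A_j-\eps$.

\paragraph{The charts.} The connected surface $\Sigma_j$ meets the other curves in finitely many points. It thus contains a closed disc which avoids them and has area greater than $B_j$. The symplectic normal bundle of this disc is trivial. By Moser's theorem and the symplectic neighbourhood theorem \cite[Chapter 3]{MS}, there is an open bidisc $W_j\subset\C^2$ containing $D_j:=\{\rho_1\leq B_j,\ z_2=0\}$, and a symplectic embedding $\psi_j:W_j\to M$, with
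$$
\psi_j^{-1}(\Sigma)=\psi_j^{-1}(\Sigma_j)=W_j\cap\{z_2=0\}.
$$
Taking the bidiscs thin, we make the images disjoint.

\paragraph{The sections.} In this chart and in a trivialization of $L_j$,
$$
s_j=u(z_1)z_2+v(z_1)\bar z_2+O(|z_2|^2),
$$
and positivity means that $|u|>|v|$. Let $\chi:W_j\to[0,1]$ be a compactly supported cut-off function equal to $1$ near $D_j$. Replace $s_j$ by
$$
\chi uz_2+(1-\chi)s_j=uz_2+(1-\chi)\big(v\bar z_2+O(|z_2|^2)\big).
$$
If the support of $\chi$ is thin enough in the $z_2$-direction, the zero set does not change. The new differential along it is $u\,dz_2+(1-\chi)v\,d\bar z_2$, so the sections are still positive. We may thus assume that $s_j=u(z_1)z_2$ near $D_j$.

\paragraph{The Liouville form.} Define $\lambda$ by (\ref{liou}) with these sections. Near $D_j$, both $\psi_j^*\lambda$ and $\lambda_{a_j}$ are the sum of $a_jd\theta_2$ and of a form which is smooth across $\{z_2=0\}$. Their difference is therefore smooth and closed on a bidisc around $D_j$, where it can be written $df_j$. Choose a smooth function $f$ on $M$ with $f\circ\psi_j=f_j$ near each $D_j$, and replace $\beta$ by $\beta-df$. Then $\psi_j^*\lambda=\lambda_{a_j}$ near $D_j$, hence on a collar of $\ce(B_j,a_j)$. The flow is forward complete by lemma \ref{complete}, and proposition \ref{extend} applies. \qed

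\section{Existence of positive sections.}\label{existsec}

\subsection{The line bundles.}\label{bundles}

Choose closed two-forms $e_1,\dots,e_b$ with integral classes such that $[\om]=\sum w_l[e_l]$ for some $w\in\R^b$. For $k\geq1$, the point $kw$ lies in a unit cube with vertices $v^1,\dots,v^n\in\Z^b$, where $n=2^b$. The closed form
$$
\kappa_j:=k\om+\sum_l(v^j_l-kw_l)e_l
$$
has the integral class $\sum_l v^j_l[e_l]$, so $-2\pi i\kappa_j$ is the curvature of a line bundle $L_j$. Since $kw$ is a convex combination of the vertices,
\begin{equation}\label{class}
[\om]=\sum a_jc_1(L_j),\qquad a_j\geq0.
\end{equation}
Note that $n$ does not depend on $k$, and that $\kappa_j-k\om$ is bounded with all its derivatives as $k\to\infty$. From now on, norms and distances refer to the metric $g_k=k\,\om(\cdot,J\cdot)$, and fibres are identified with $\C$ isometrically.

\begin{prop}\label{trans}
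If $\delta>0$ is small enough, then for all large $k$ there are sections $s_j$ of $L_j$ such that:
\begin{itemize}
\item[i)] $|\dbar s_j|+|\nabla\dbar s_j|\leq\delta^2$ everywhere;
\item[ii)] $|\sum c_j\partial s_j(x)|\geq\delta|c|$ for all $x\in M$ and $c\in\C^n$ such that $c_j=0$ whenever $|s_j(x)|>\delta$.
\end{itemize}
\end{prop}

This implies theorem \ref{exist}. Indeed, i) gives $|\sum c_j\dbar s_j|\leq\sqrt n\,\delta^2|c|$, so by ii) the sections are positive as soon as $\sqrt n\,\delta<1$.

We prove the proposition in the next two paragraphs. Write $\delta=e^{-R}$. \emph{The letter $C$ denotes constants that depend on $n$ but not on $R$ or $k$. The radius $R$ is large, and $k$ is large in terms of $R$.}

\subsection{Peak sections.}

Around each $p\in M$, take $g_k$-normal coordinates $z\in\C^2$ given by a unitary frame at $p$, and trivialize each $L_j$ by parallel transport along the rays. Passing from $g_1$ to $g_k$ dilates these coordinates by $\sqrt k$. So, on any fixed ball of $\C^2$, the tensors $g_k$, $J$ and $\kappa_j$ converge in $C^\infty$ to the euclidean metric, to $i$ and to $\om_{\rm st}$, uniformly in $p$. In our gauge the connection form is the radial primitive of the curvature, so the connections converge in the same sense to
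$$
d+\frac\pi2\sum_{m=1}^2(z_md\bar z_m-\bar z_mdz_m).
$$
In this flat limit, the sections $e^{-\pi|z|^2/2}$, $z_1e^{-\pi|z|^2/2}$ and $z_2e^{-\pi|z|^2/2}$ are holomorphic. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-\frac12,\infty)$. With the convention $z_0=1$, define sections of $L_j$, supported in the ball $B(p,R)$, by
$$
\sigma_{j,p,m}:=\chi(|z|-R)\,z_m\,e^{-\pi|z|^2/2},\qquad m=0,1,2.
$$
In the flat limit their covariant $C^2$-norms are at most $C$. Their $\dbar$ comes only from the cut-off, and has $C^1$-norm at most $CR^2e^{-\pi(R-1)^2/2}$. Since $\pi/2>1$, we get for large $R$ and $k$
$$
\|\sigma_{j,p,m}\|_{C^2}\leq C,\qquad\|\dbar\sigma_{j,p,m}\|_{C^1}\leq e^{-R^2}.
$$

Let $\Lambda\subset M$ be a maximal set of points at mutual distances at least $1$. The unit balls centred on $\Lambda$ cover $M$. The balls of radius $\frac12$ are disjoint, so by comparing volumes, a ball of radius $3R$ contains at most $CR^4$ points of $\Lambda$. Put
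$$
s_j:=\sum_{p\in\Lambda}\sum_{m=0}^2\xi_{j,p,m}\,\sigma_{j,p,m},
$$
where the $\xi_{j,p,m}$ are independent random variables, uniform in the unit disc of $\C$. Whatever their values,
\begin{equation}\label{bounds}
\|s_j\|_{C^2}\leq CR^4,\qquad\|\dbar s_j\|_{C^1}\leq CR^4e^{-R^2}.
\end{equation}
In particular, i) always holds when $R$ is large.

\subsection{The random choice.}

For $p\in\Lambda$, let $F_p$ be the following event: there are a non-empty set $I\subset\{1,\dots,n\}$, a point $x$ with $d(x,p)\leq1$ and a unit vector $c\in\C^I$ such that
\begin{equation}\label{bad}
|s_j(x)|\leq\delta\ \text{ for all }j\in I,\qquad\Big|\sum_{j\in I}c_j\partial s_j(x)\Big|\leq\delta.
\end{equation}
If no $F_p$ occurs, then ii) holds. The next lemma is a dimension count: for $\nu=|I|$, there are $2\nu+4$ real conditions in (\ref{bad}), while the pair $(x,c)$ has only $2\nu+3$ real parameters.

\begin{lemma}\label{proba}
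$\mathbf P(F_p)\leq CR^{8n+16}e^{-R}$.
\end{lemma}

\begin{proof}
We work in the chart and trivializations at $p$, on the ball $\{|z|\leq1\}$. We record $\partial s_j(x)$ by its values on $\partial/\partial x_1$ and $\partial/\partial x_2$, which form a vector of $\C^2$.

Fix $x$ and $j$. The vector $(s_j(x),\partial s_j(x))\in\C^3$ is the sum of a complex linear function of $(\xi_0,\xi_1,\xi_2):=(\xi_{j,p,m})_{m}$ and of a vector independent of these three variables. In the flat limit, the linear function is
$$
e^{-\pi|z|^2/2}\,\big(y,\ \xi_1-\pi\bar z_1y,\ \xi_2-\pi\bar z_2y\big),\qquad y=\xi_0+\xi_1z_1+\xi_2z_2,
$$
and its determinant is $e^{-3\pi|z|^2/2}$. For large $k$ the determinant thus has modulus at least $1/C$, so $(s_j(x),\partial s_j(x))$ has a probability density bounded by $C$. The same holds for $s_j(x)\in\C$, which is the sum of $e^{-\pi|z|^2/2}\xi_0$ and of an independent variable.

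Now fix $I$, $x$ and $c$, and consider the inequalities (\ref{bad}) with $\delta$ replaced by some $r>0$. Choose $l\in I$ with $|c_l|\geq n^{-1/2}$. The sections are independent of each other. So the conditions $|s_j(x)|\leq r$ for $j\in I\setminus\{l\}$ hold with probability at most $Cr^{2\nu-2}$. Given these $\nu-1$ sections, the two remaining conditions confine $(s_l(x),\partial s_l(x))$ to a ball of radius $Cr$ in $\C^3$, which has probability at most $Cr^6$. Altogether, the probability is at most $Cr^{2\nu+4}$.

Finally, we let $(x,c)$ vary. The set $\{|z|\leq1\}\times S^{2\nu-1}$ has a $\delta$-dense subset of at most $C\delta^{-2\nu-3}$ points. By (\ref{bounds}), the quantities in (\ref{bad}) are $CR^4$-Lipschitz in $(x,c)$. So if (\ref{bad}) holds somewhere, it holds at a point of this subset with $r=CR^4\delta$ in place of $\delta$. Summing over these points and over $I$,
\[
\mathbf P(F_p)\leq C\sum_I\delta^{-2\nu-3}(R^4\delta)^{2\nu+4}\leq CR^{8n+16}\delta.\qedhere
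\]
\end{proof}

The number of events $F_p$ grows with $k$, but they are only locally dependent. This is the situation of the following classical result (\cite{EL}, see \cite[Corollary 5.1.2]{AS}).

\begin{lll}
Consider finitely many events, each of probability at most $\tau$. Assume that each of them is independent of the $\sigma$-algebra generated by all the others except at most $\Delta$. If $e\tau(\Delta+1)\leq1$, then with positive probability none of the events occurs.
\end{lll}

The event $F_p$ depends only on the variables $\xi_{j,q,m}$ with $d(p,q)\leq R+1$. It is thus independent of the whole family of the $F_{p'}$ with $d(p,p')>2R+2$, and we can take $\Delta\leq CR^4$. By lemma \ref{proba},
$$
e\tau(\Delta+1)\leq CR^{8n+20}e^{-R},
$$
which is less than $1$ for large $R$. So some choice of the coefficients avoids all the $F_p$. This proves proposition \ref{trans}, and with it theorem \ref{exist}. \qed

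\subsection{Proof of theorem \ref{main}.}\label{count}

Take the sections given by theorem \ref{exist}. We first make their zero sets connected. If $S$ is a component of $\Sigma_j$, glue the restriction of $L_j$ to $M\setminus(\Sigma_j\setminus S)$ to the trivial bundle over $M\setminus S$, by identifying $s_j$ with $1$ over $M\setminus\Sigma_j$. We get a line bundle $L_S$ with a section $s_S$, which vanishes exactly on $S$ and coincides with $s_j$ near $S$. Positivity involves only the differentials at the zeros, so the family of all the $s_S$ is positive, as is any subfamily.

By lemma \ref{curves} and (\ref{class}), $[\om]$ lies in the convex cone spanned by the classes $c_1(L_S)$. By Carath\'eodory's theorem, it is a combination with positive coefficients of linearly independent ones. There are at most $\dim H^2(M,\R)$ of those, and theorem \ref{pack} applies to the corresponding sections. \qed

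\section{The sharper bound.}

Let $M$ be connected, and let $V\subset H^2(M,\Q)$ contain $[\om]$ in its real span. In paragraph \ref{bundles} we can take the classes $[e_l]$ in $V$, and then $c_1(L_j)\in V$ for all $j$. By the next lemma, the zero sets need not be split in paragraph \ref{count}, so Carath\'eodory's theorem gives $N\leq\dim V$. The proof is the Lefschetz argument of \cite{Do}.

\begin{lemma}
For $\delta$ small and $k$ large, the sections of proposition \ref{trans} have connected zero sets.
\end{lemma}

\begin{proof}
Drop the index $j$. Off the zero set, put $f=\log|s|$, $\gamma=\nabla s/s$ and $\mu=\dbar s/s$. We have $\re\gamma=df$, $d\gamma=-2\pi i\kappa$ and $2\mu=\gamma+i\gamma\circ J$. Hence
$$
d(df\circ J)=2\pi\kappa+2\im d\mu.
$$
At a critical point of $f$, the covector $\gamma$ is imaginary, so $|\partial s|=|\dbar s|\leq\delta^2$. By ii) this forces $|s|>\delta$. Then $|\mu|\leq\delta$ and $|\gamma|\leq2\delta$, and by i) the form $d\mu=(d^\nabla\dbar s)/s-\gamma\wedge\mu$ has norm at most $C\delta$. Also $\kappa(v,Jv)\geq\frac12|v|^2$ for large $k$. The Hessian $H$ of $f$ at this point therefore satisfies
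$$
H(v,v)+H(Jv,Jv)=-d(df\circ J)(v,Jv)<0\qquad\text{for }v\neq0.
$$
The critical set of $f$ is compact, so this inequality survives a small perturbation of $f$ into a Morse function. Every $3$-dimensional subspace contains a complex line, so all the critical points then have index at least $2$. Thus $M$ is obtained from a tubular neighbourhood of $s^{-1}(0)$ by attaching handles of index at least $2$. Such handles do not change the number of components.
\end{proof}

\end{document}
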